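\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\proj}[1]{\vert #1\rangle\langle #1\vert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title{Sharp limits and optimal states for one-way Einstein-Podolsky-Rosen steering of two qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum steering can be present in one direction and absent in the other. For two qubits this has been certified experimentally through the critical radii, $\R_{AB}<1<\R_{BA}$. It has remained open how far apart the radii can be and which states are optimal. We prove that the radii of a steerable two-qubit state never differ by more than $1/2$, which is best possible. We then show that the two directions compete: as $\R_{AB}$ approaches its minimum $1/2$, the largest possible $\R_{BA}$ is $1+[3\sqrt3/(4\pi)+o(1)](2\R_{AB}-1)^3$. This cubic law, including its constant, is the same for projective and for general measurements. It is attained by an explicit family of rank-three states, for which we construct a local hidden state model for all measurements.
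\end{abstract}
\maketitle

\section{Introduction}

In 1935 Einstein, Podolsky, and Rosen~\cite{epr} observed that the choice of a measurement on one particle decides which states can be ascribed to a distant partner. Schr\"odinger called this steering~\cite{schr}. In the operational definition of Wiseman \textit{et al.}~\cite{wjd}, Alice steers Bob if the conditional states she prepares cannot be obtained by postprocessing a fixed ensemble of local hidden states (LHS). Steering lies between entanglement and Bell nonlocality~\cite{uola} and underlies one-sided device-independent cryptography~\cite{branciard}. Unlike its two neighbors it has a direction, and some states are steerable one way only~\cite{bowles14,quintino,bowles16}.

The first observations of one-way steering restricted the measurements or made assumptions about the state~\cite{handchen,wollmann,sun,xiao}. Tischler \textit{et al.}~\cite{tischler} avoided both by using loss, which adds a third level to one party. Zeng \textit{et al.}~\cite{zeng} then certified the effect in a genuine two-qubit system. They reconstructed each state and computed its two critical radii~\cite{nng}, which refer to projective measurements. They found the one-way region to be narrow, and they proposed the search for optimal one-way steerable states as an open direction.

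Much is now known about the existence of the effect. Filtered Werner states can be almost as steerable as a Bell state in one direction and unsteerable in the other~\cite{bowles16}. Loss gives extreme examples in higher dimensions~\cite{sekatski}, and local filters can reverse the direction~\cite{hao}. Song and Bae~\cite{songbae} determined which states can be made one-way by filters, and gave rules for the direction. For Werner states with vanishing noise, the filter strength at which one direction is lost is known to leading order, for all positive operator-valued measures (POVMs)~\cite[Prop.~2]{pairs}.

These results locate one-way states. A reliable certification needs more, namely a margin on both sides of the threshold. How far above $1$ can one radius be when the other has a prescribed value below $1$? We are not aware of an earlier sharp bound of this kind.

In this work we prove the optimal bound on the difference of the radii. In the regime of strongest steering we also solve the optimization over all two-qubit states, with the exact leading constant and with states that attain it. The work is analytical and reports no experiment or numerical computation.

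\section{The targeted states}

For a two-qubit state $\rho$ and $x\ge0$, set
\begin{equation}
\rho^{(x)}=x\rho+(1-x)\frac{\Id}{2}\otimes\rho_B,\qquad
\rho^{[x]}=x\rho+(1-x)\rho_A\otimes\frac{\Id}{2}.
\end{equation}
The critical radius $\R_{AB}$ is the supremum of those $x$ for which $\rho^{(x)}$ has an LHS model for all projective measurements of Alice~\cite{nng,zeng}. For $x>1$ the operator need not be positive, and the model must reproduce its conditional operators. Likewise, $\R_{BA}$ is defined with $\rho^{[x]}$ and Bob's measurements. Allowing all POVMs gives the radii $\R^*_{AB}\le\R_{AB}$ and $\R^*_{BA}\le\R_{BA}$.

LHS models are preserved by mixing, by adding separable operators, and by positive maps on the trusted side. In particular, an invertible filter of the trusted party leaves a radius unchanged~\cite{quintino,nng}.

Let $\Phi$ be the projector onto $(\ket{00}+\ket{11})/\sqrt2$. A state whose kernel contains no product vector has the normal form~\cite{verstraete,songbae}
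\begin{equation}\label{eq:normal}
\rho\propto(A\otimes B)\,\chi\,(A\otimes B)^\dagger,\qquad
\chi=\frac14\Big(\Id+\sum_{i=1}^3t_i\,\sigma_i\otimes\sigma_i^T\Big),
\end{equation}
with invertible $A$ and $B$. We write $T=\diag(t_1,t_2,t_3)$ and $\bar s=\av{|T\bm m|}$, where $\av{\cdot}$ is the uniform average over unit vectors $\bm m$.

Every entangled state with $\R_{BA}>1$ has this form. Indeed, for some $x>1$ the operator $\rho^{[x]}$ is nonnegative on product vectors, and $\rho=\rho^{[x]}/x+(1-1/x)\rho_A\otimes\Id/2$ with $\rho_A>0$.

For an entangled state we may let $\Phi$ carry the largest Bell weight $p_0>1/2$ of $\chi$. Denote the other weights by $p_i$ and put $\lambda=2p_0-1$. Then
\begin{equation}\label{eq:lambda}
t_i=\lambda+2p_i,\qquad \sum_{i=1}^3 2p_i=1-\lambda,\qquad
e:=1-\frac{\tr\,T}{3}=\frac23(1-\lambda).
\end{equation}
The number $e<2/3$ measures the noise that filters cannot remove.

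We use three known results.
\begin{itemize}
\item[(K1)] The Werner state $\Phi/2+\Id/8$ is unsteerable for all POVMs~\cite{zc,renner}. It remains so behind arbitrary local filters~\cite{songbae}; for projective measurements see Ref.~\cite{bowles16}.
\item[(K2)] A state with maximally mixed marginals and correlation matrix $T$ is unsteerable for all POVMs if $\av{|T\bm m|}\le1/2$~\cite[Thm.~2]{zhang}. The projective case is due to Refs.~\cite{jevtic,nguyenvu}.
\item[(K3)] A state of the form~\eqref{eq:normal} with $\bar s\le1/2$ is unsteerable for projective measurements, whatever $A$ and $B$ are~\cite[Thm.~2(c)]{songbae}.
\end{itemize}
Every state arises from $\Phi$ by a completely positive map on the trusted side. Hence (K1) implies that all radii are at least $1/2$.

The states that will prove optimal are
\begin{equation}\label{eq:target}
\rho_\varepsilon=\frac{\proj{\psi}+\varepsilon\proj{01}+\varepsilon\delta\proj{10}}{(1+\varepsilon)(1+\delta)},\qquad
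\ket\psi=\sqrt\delta\,\ket{00}+\ket{11},\qquad
\delta=\frac{4\varepsilon^2}{\sqrt3\,\pi},
\end{equation}
with $0<\varepsilon<1$. They have rank three. Their normal form has $A=\Id$, $B=\diag(\sqrt\delta,1)$, and $T=\diag(1,1,1-\varepsilon)/(1+\varepsilon)$.

\section{Certification from the normal form}

Our strategy is to compare both radii with the filter-independent numbers $\bar s$ and $e$. Throughout this section $\rho$ is entangled and has the form~\eqref{eq:normal}.

First, no filter can make Alice's steering much stronger than $T$ allows. Appendix~\ref{app:A} shows that
\begin{align}
\R_{AB}&\ge\min\{1,\,1/(2\bar s)\},\label{eq:lowP}\\
\R^*_{AB}&\ge(1+e_1)/2-Ce_1^2\qquad\text{for }0<e_1\le\min\{e,e_0\},\label{eq:lowG}
\end{align}
where $C$ and $e_0$ are positive absolute constants.

Second, no filter can push Bob far into the unsteerable region. To see this, remove the filter $A$ and represent Alice's operator $(v_0\Id+\bm v\cdot\bm\sigma)/2$ by the four-vector $(v_0,\bm v)$. Scale $B$ so that $(B^\dagger B)^T=\Id+\bm k\cdot\bm\sigma$, and put $d=1-|\bm k|^2$. Bob's rank-one projectors $\Pi$ correspond to unit vectors $\bm n$ through $(B^\dagger\Pi B)^T=w(\bm n)(\Id+\bm n\cdot\bm\sigma)$. The condition $\tr\,\Pi=1$ fixes $w$. The conditional operator of $\rho^{[x]}$ is then
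\begin{equation}\label{eq:tau}
\tau_x(\bm n)=x\,w(\bm n)\,(1,T\bm n)-\frac{x-1}{2}\,(1,T\bm k),\qquad
w(\bm n)=\frac{d}{2(1-\bm k\cdot\bm n)}.
\end{equation}

For $x<\R_{BA}$ there is a probability measure $\mu$ on unit vectors $\bm r$, with mean $T\bm k$, such that $\tau_x(\bm n)=\int p(\bm n|\bm r)\,(1,\bm r)\,\mathrm d\mu$ and $0\le p\le1$. Every linear functional $\ell$ therefore obeys $\ell(\tau_x(\bm n))\le\int\ell(1,\bm r)_+\,\mathrm d\mu$, where $a_+=\max\{a,0\}$.

Now take a family of pairs $(\ell_\theta,\bm n_\theta)$ with a positive weight $\mathrm d\nu(\theta)$, and a linear functional $L$. If $\int\ell_\theta(1,\bm r)_+\,\mathrm d\nu\le L(1,\bm r)$ for all unit $\bm r$, then
\begin{equation}\label{eq:master}
\int\ell_\theta\big(\tau_x(\bm n_\theta)\big)\,\mathrm d\nu\le L(1,T\bm k).
\end{equation}
Each $\ell_\theta$ cuts a cap from the Bloch sphere, as in loss-tolerant steering inequalities~\cite{bennet}. We use three families of caps.

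The tangent planes of the steering ellipsoid (Appendix~\ref{app:B}) give
\begin{equation}\label{eq:upB}
\R_{BA}\le\frac12+\frac1{2\bar s}.
\end{equation}
Caps of equal size (Appendix~\ref{app:C}) give, whenever $0<\eta<\R_{BA}-1$ and $e\le g\le1$,
\begin{equation}\label{eq:upC}
d\Big(g-e-\frac{\lambda g^2}{2}\Big)+\eta(1-g)\le\frac{g^2}{2}\Big(\frac{3e}{2}+\frac g3\Big).
\end{equation}
Caps of varying size (Appendix~\ref{app:D}) give, uniformly over all states as $e\to0$,
\begin{equation}\label{eq:upD}
\R_{BA}\le1+[K+o(1)]\,e^3,\qquad K=\frac{3\sqrt3}{4\pi}.
\end{equation}

Finally, the states~\eqref{eq:target} satisfy
\begin{equation}\label{eq:family}
2\R_{AB}-1\le\frac{4\varepsilon}{3-\varepsilon},\qquad
\R^*_{BA}\ge1+[1-o(1)]\,\frac{16\,\varepsilon^3}{3\sqrt3\,\pi}\quad(\varepsilon\to0).
\end{equation}
The first inequality is proved in Appendix~\ref{app:C}. The second follows from the explicit model of Appendix~\ref{app:E}.

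\section{Results}

\textit{Result 1.} Every two-qubit state with $\R_{AB}<1$ satisfies
\begin{equation}\label{eq:res1}
\R_{BA}\le\R_{AB}+\frac12\qquad\text{and}\qquad\R_{BA}\le1+2(2\R_{AB}-1)^3 .
\end{equation}
Hence the radii of a steerable state differ by at most $1/2$, and by at most a factor $2$. Neither of these two constants can be lowered.

\textit{Proof.} Put $u=2\R_{AB}-1\in[0,1)$. Both bounds are trivial if $\R_{BA}\le1$, so we may use the normal form. Equation~\eqref{eq:lowP} gives $\bar s\ge1/(1+u)$, and Eq.~\eqref{eq:upB} gives $\R_{BA}\le1+u/2$. This is the first bound. It implies the second one for $u\ge1/2$.

Let $u<1/2$. By Eq.~\eqref{eq:lambda},
\[
\frac49<\bar s^{\,2}\le\frac{\tr\,T^2}{3}\le\frac{1+2\lambda^2}{3}=1-2e+\frac32e^2,
\]
so $e<1/2$. With $g_0=e+e^2/2$ we then have
\[
(1+g_0)^2\Big(1-2e+\frac32e^2\Big)=1-\frac12e^2+\frac54e^4+e^5+\frac38e^6\le1 .
\]
Thus $\bar s\le1/(1+g_0)$, and so $u\ge g_0$. Moreover $\lambda g_0^2\le e^2$, and $g-\lambda g^2/2$ increases on $[0,1]$. The coefficient of $d$ in Eq.~\eqref{eq:upC} is therefore nonnegative at $g=u$. We obtain $\R_{BA}-1\le11u^3/[12(1-u)]\le2u^3$.

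Sharpness follows from Eq.~\eqref{eq:family}, or from the states of Ref.~\cite{bowles16}. \hfill$\square$

The second bound in Eq.~\eqref{eq:res1} shows that strong steering in one direction leaves almost no margin in the other. To find the exact trade-off, define for $0<u<1$
\begin{equation}
\varphi(u)=\sup\Big\{\R_{BA}-1:\ \R_{AB}\le\frac{1+u}{2}\Big\},
\end{equation}
where the supremum runs over all two-qubit states. Define $\varphi^*(u)$ in the same way with the POVM radii.

\textit{Result 2.} As $u\to0$,
\begin{equation}\label{eq:res2}
\varphi(u)=\Big[\frac{3\sqrt3}{4\pi}+o(1)\Big]u^3,\qquad
\varphi^*(u)=\Big[\frac{3\sqrt3}{4\pi}+o(1)\Big]u^3 .
\end{equation}
To leading order, both suprema are attained by the states~\eqref{eq:target} with $\varepsilon=3u/(4+u)$.

\textit{Proof.} Since $\R^*\le\R$, it suffices to prove the upper bound for $\R_{BA}$ under the condition $\R^*_{AB}\le(1+u)/2$, and the lower bound for $\R^*_{BA}$ under the condition $\R_{AB}\le(1+u)/2$.

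For the upper bound we may assume $\R_{BA}>1$, and we may take $e_0\le1/(4C)$. Equation~\eqref{eq:lowG} with $e_1=\min\{e,e_0\}$ gives $u\ge e_1-2Ce_1^2\ge e_1/2$. For small $u$ this forces $e_1=e$ and $e\le u+O(u^2)$. Equation~\eqref{eq:upD} then gives $\R_{BA}-1\le[K+o(1)]u^3$.

For the lower bound, the stated $\varepsilon$ satisfies $4\varepsilon/(3-\varepsilon)=u$. Equation~\eqref{eq:family} gives $\R_{AB}\le(1+u)/2$ and
\[
\R^*_{BA}-1\ge[1-o(1)]\,\frac{16}{3\sqrt3\,\pi}\Big(\frac{3u}{4}\Big)^3=[K-o(1)]\,u^3 .\qquad\square
\]

The exponent has a simple interpretation. Bob's filter makes most of Alice's conditional states rare, with a total weight of order $\delta$. They lie at a depth of order $e$ below the Bloch sphere, so each is a mixture of pure states from a cap with area of order $e$. Covering the sphere costs a hidden weight $\delta/e$. This weight must fit into Alice's minority population, which is of order $e$, so $\delta\lesssim e^2$. Raising $x$ to $1+\eta$ reduces the depth by about $\eta/\delta$, so $\eta\lesssim e^3$.

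For comparison, the family targeted in Ref.~\cite{zeng} mixes a Bell state of weight $p$ with a product state $\rho_r\otimes\Id/2$. For $p>1/2$ it violates the linear inequality for Werner states~\cite{wjd} in both directions. For $p\le1/2$, the state $\rho^{(x)}$ at $x=1/(1+p)$ is a mixture of the Werner state in (K1) and a product state. All one-way states of that family therefore have $\R_{AB}\ge2/3$. The states~\eqref{eq:target} approach the minimum $1/2$ while remaining unsteerable from Bob for all POVMs, with the asymptotically largest margin that any state can have.

\section{Conclusion}

We have found sharp limits on the asymmetry of two-qubit steering. The critical radii of a steerable state differ by at most $1/2$. Near maximal steering, the best margin of unsteerability in the opposite direction obeys a cubic law with the constant $3\sqrt3/(4\pi)$, and explicit rank-three states attain it. In this regime the margin is small for every two-qubit state, so no better choice of target can remove the difficulty.

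Several questions remain. We have not determined $\varphi(u)$ at finite $u$, which is the range most useful for experiments. The states $\rho_\varepsilon$ have concurrence of order $\varepsilon$, and their robustness refers to depolarization of the untrusted qubit, not to global white noise. Result~1 is proved for the projective radii. Result~2 is consistent with the conjecture $\R^*=\R$~\cite{nng}, but does not settle it.

\appendix

\section{Lower bounds on the radius in the steerable direction}\label{app:A}

\textit{Proof of Eq.~\eqref{eq:lowP}.} Let $\Theta$ be the $4\times4$ matrix that maps Alice's effects to Bob's conditional operators, and let $J=\diag(1,-1,-1,-1)$. Filters and transposition act as multiples of matrices that preserve $J$. After rescaling, $\Theta=L'\diag(1,t_1,t_2,t_3)L$ with $L^TJL=L'^TJL'=J$ and $1\ge t_1\ge t_2\ge t_3$. Put $Q=\Theta^TJ\Theta$. For every $\nu$, the matrix $Q-\nu J$ is congruent to
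\[
\diag(1-\nu,\ \nu-t_1^2,\ \nu-t_2^2,\ \nu-t_3^2).
\]

For $0<x<1$ the state $\rho^{(x)}$ has full rank, and its matrix is $\Theta D$ with $D=\diag(1,x,x,x)$. It has a normal form with an overall factor $c>0$ and with absolute values $t_1'\ge t_2'\ge t_3'$. Thus $DQD-\nu J$ is congruent to
\[
\diag(c^2-\nu,\ \nu-c^2t_1'^2,\ \nu-c^2t_2'^2,\ \nu-c^2t_3'^2).
\]
Now
\begin{align*}
DQD-J&=D(Q-J)D+(1-x^2)\,\diag(0,1,1,1),\\
DQD-x^2t_i^2J&=D(Q-t_i^2J)D+t_i^2(1-x^2)\,\diag(1,0,0,0).
\end{align*}
The first matrix is positive semidefinite, so $c\ge1$. The second has at most $i-1$ negative eigenvalues, so $ct_i'\le xt_i$. Hence $t_i'\le xt_i$ for all $i$, and $\bar s(\rho^{(x)})\le x\bar s$. By (K3), $\rho^{(x)}$ is unsteerable if $x\bar s\le1/2$.

\textit{Proof of Eq.~\eqref{eq:lowG}.} Equation~\eqref{eq:lambda} gives the Lewenstein--Sanpera decomposition~\cite{ls}
\[
\chi=\lambda\Phi+(1-\lambda)S,
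\]
where $S$ is a mixture of the separable states $(\Id+\sigma_i\otimes\sigma_i^T)/4$. In particular, $S$ is a mixture of states $\proj\phi\otimes\proj\phi^T$.

Bob's filter is irrelevant, so we choose $B=(A^T)^{-1}$. Then $A\otimes B$ fixes $\Phi$. It maps $S$ to a separable operator $S'$ with $\tr\,S'\ge1$, because $\langle\phi|A^\dagger A|\phi\rangle\langle\phi|(A^\dagger A)^{-1}|\phi\rangle\ge1$.

Let $\lambda_1=1-3e_1/2\ge\lambda$. The filtered operator is then a separable operator plus a positive multiple of
\[
\omega=\lambda_1\Phi+(1-\lambda_1)\,S'/\tr\,S' .
\]
It suffices to find a model for $\omega^{(x)}$ with $x=(1+e_1)/2-Ce_1^2$.

Describe a state by its Bloch vectors and its correlation matrix, $(\bm a,\bm b,M)$, taking transposed Pauli matrices on Bob's side. Separable states have $\tr\,M\le1$. Hence $\omega$ has $\bm a,\bm b,M-\Id=O(e_1)$ and $\tr\,M/3\le1-e_1$.

If $\bm a$ and $\bm b$ are small, Bob's filter $(2\omega_B)^{-1/2}$ maps $(\bm a,\bm b,M)$ to $(\bm a-M\bm b,0,M)$, up to terms of second order in $\bm a,\bm b$. After this filter, $\omega^{(x)}$ becomes $(x\bm a',0,xM')$ with $\bm a'=O(e_1)$ and $M'=M+O(e_1^2)$.

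Apply the same step to the Werner state of (K1) behind a filter $(\Id+\bm h\cdot\bm\sigma)^{1/2}$ of Alice. This gives POVM-unsteerable states $(3\bm h/4,0,\Id/2)+O(|\bm h|^2)$, with Bob's Bloch vector exactly zero. By the inverse function theorem, one of them is $(2x\bm a',0,M_1)$ with $M_1=\Id/2+O(e_1^2)$. Now
\[
(x\bm a',0,xM')=\tfrac12(2x\bm a',0,M_1)+\tfrac12(0,0,M_2),\qquad M_2=2xM'-M_1 .
\]
Since $M_2=\Id/2+O(e_1)$, the last term is a state for small $e_1$, and
\[
\av{|M_2\bm m|}=\tr\,M_2/3+O(e_1^2)\le2x(1-e_1)-1/2+O(e_1^2).
\]
This is at most $1/2$ if $C$ is large enough and $e_0$ is small enough. By (K2), the last term is unsteerable too.

\section{Tangent planes}\label{app:B}

For unit vectors $\bm m$ put $h=|T\bm m|$. Take $\ell_{\bm m}(v_0,\bm v)=\bm m\cdot\bm v-hv_0$ and $\bm n=T\bm m/h$, with uniform weight. Then $\ell_{\bm m}(1,T\bm n)=0$, so the left side of Eq.~\eqref{eq:master} equals $(x-1)\bar s/2$.

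Since $h$ is even and $\av{|\bm m\cdot\bm r|}=1/2$,
\[
\av{\ell_{\bm m}(1,\bm r)_+}=\tfrac12\av{(|\bm m\cdot\bm r|-h)_+}
=\tfrac14\Big[\tfrac12-\bar s+\big\langle\big|h-|\bm m\cdot\bm r|\big|\big\rangle\Big].
\]
We show that the last average is at most $1/2$. We may then take $L=(1-\bar s)v_0/4$, and Eq.~\eqref{eq:upB} follows.

Fix a meridian through $\bm r=(1,0)$ and write $\bm m(\theta)=(\cos\theta,\sin\theta)$. It suffices to prove
\begin{equation}\label{eq:slice}
I[h]:=\int_0^\pi\big|h(\theta)-|\cos\theta|\big|\sin\theta\,\mathrm d\theta\le1 .
\end{equation}
Here $h$ is the support function of an ellipse $P$ that lies in the unit disk and has the origin in its interior.

On either side of $\pi/2$, the ratio $h/|\cos\theta|$ is convex in $\tan\theta$. Also, $h(0)=1$ implies $\bm r\in P$, and likewise at $\theta=\pi$. Hence there are $\theta_1,\theta_2\in[0,\pi/2)$ with the following property. On $\Omega=[\theta_1,\pi-\theta_2]$ we have $h\ge|\cos\theta|$, with equality at both ends, and outside $\Omega$ we have $h\le|\cos\theta|$. The supporting lines of $P$ with normals $\bm m(\theta_1)$ and $\bm m(\pi-\theta_2)$ pass through $\bm r$ and $-\bm r$, respectively.

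Suppose that $\theta_1+\theta_2\le\pi/2$. The lines meet the unit circle again at the angles $2\theta_1\le\pi-2\theta_2$. Let $h_*$ be the support function of the arc between these two points. The ellipse lies below both chords and touches each of them. Therefore $h\le h_*$ on $\Omega$ and $h\ge h_*$ outside $\Omega$, which gives $I[h]\le I[h_*]$. Moreover,
\[
I[h_*]=\int_0^\pi(1-|\cos\theta|)\sin\theta\,\mathrm d\theta+E(\theta_1)+E(\theta_2),
\]
where
\[
E(t)=\int_0^t[2\cos\theta-1-\cos(2t-\theta)]\sin\theta\,\mathrm d\theta+\int_t^{2t}[\cos(2t-\theta)-1]\sin\theta\,\mathrm d\theta .
\]
The terms with $2\cos\theta$, with $-1$, and with $\cos(2t-\theta)$ contribute $\sin^2t$, $-2\sin^2t$, and $\sin^2t$. Thus $E=0$ and $I[h_*]=1$.

Suppose instead that $\theta_1+\theta_2>\pi/2$. The lines then cross at a point $\bm p$ of the upper half disk. The ellipse touches them between $\bm p$ and $\pm\bm r$, so the same comparison gives $I[h]\le I[\bm p\cdot\bm m]$. The right side is convex in $\bm p$. It equals $1$ on the upper semicircle, by the preceding calculation for an arc of length zero. This proves Eq.~\eqref{eq:slice}.

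\section{Caps of equal size}\label{app:C}

For $0\le g\le1$ take $\ell_{\bm m}=\bm m\cdot\bm v-(1-g)v_0$ and $\bm n=\bm m$, with the weight $1-\bm k\cdot\bm m$ relative to the uniform measure. Direct integration gives
\[
\av{(1-\bm k\cdot\bm m)\,\ell_{\bm m}(1,\bm r)_+}=\frac{g^2}{4}\Big[1-\Big(1-\frac g3\Big)\bm k\cdot\bm r\Big].
\]
This expression is affine in $\bm r$, and we use it as $L$. The weight cancels the denominator of $w$. With $\kappa=\bm k\cdot T\bm k$, Eq.~\eqref{eq:master} becomes
\begin{equation}\label{eq:caps}
xd\,(g-e)+(x-1)\Big(1-g+\frac\kappa3\Big)\le\frac{g^2}{2}\Big[1-\Big(1-\frac g3\Big)\kappa\Big].
\end{equation}
We have $\lambda(1-d)\le\kappa\le1$, so the square bracket is at most $3e/2+\lambda d+g/3$. For $x=1+\eta$ and $g\ge e$, Eq.~\eqref{eq:upC} follows.

For $\bm k=0$ and $g=1$, Eq.~\eqref{eq:caps} reads $x(1-e)\le1/2$. The state $\chi$ is symmetric, so this bounds both of its radii. The state $\rho_\varepsilon$ differs from its $\chi$ only by Bob's filter, and it has $e=4\varepsilon/[3(1+\varepsilon)]$. This gives the first inequality in Eq.~\eqref{eq:family}.

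\section{Caps of varying size}\label{app:D}

Let $x=1+\eta<\R_{BA}$ with $\eta>0$, and let $e\to0$. Equation~\eqref{eq:upC} with $g=2e$ gives $d=O(e^2)$. Choose the third axis along $-\bm k$. Then $B^\dagger B\propto\diag(\delta,1)$, where in this appendix $\delta=(1-|\bm k|)/(1+|\bm k|)=O(e^2)$.

Equation~\eqref{eq:tau} is linear in $T$ and covariant under rotations about $\bm k$. Averaging the model over these rotations replaces $T$ by
\[
\frac{\diag(1-f,\,1-f,\,1-\varepsilon)}{1+\varepsilon},
\]
which defines $\varepsilon$ and $f$. The trace is unchanged, and the third entry lies in $[\lambda,1]$. Therefore
\begin{equation}\label{eq:ef}
\varepsilon\ge0,\qquad f\ge0,\qquad2\varepsilon+f=\tfrac32e(1+\varepsilon).
\end{equation}

Write a $2\times2$ Hermitian matrix as $(U,V,W)$, with diagonal entries $U,V$ and lower off-diagonal entry $W$. Pure states are multiples of $(1,|\zeta|^2,\zeta)$ with $\zeta\in\mathbb C$, or of $(0,1,0)$. Label Bob's projectors by $z\in\mathbb C$ in the same way, and put $y=|z|^2$. Up to a common factor, Alice's marginal is $(\delta+\varepsilon,1+\varepsilon\delta,0)$, and Eq.~\eqref{eq:tau} becomes
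\[
\tau_x(z)=\frac{x\delta}{1+\delta y}\big(1+\varepsilon y,\ y+\varepsilon,\ (1-f)z\big)-\frac\eta2(\delta+\varepsilon,\ 1+\varepsilon\delta,\ 0).
\]

Fix a small $\gamma>0$ and a large $Y$. Define
\[
P(y)=1+3y^2,\qquad\alpha_0=\frac{2\varepsilon}{3}+\frac f2,\qquad\alpha=\alpha_0+\gamma e,\qquad R_z^2=\alpha P(y).
\]
Note that $\alpha$ is of order $e$. For $y\le Y$ use
\[
\ell_z=(R_z^2-y)U+2\,\mathrm{Re}(\bar zW)-V,\qquad\mathrm d\nu=\frac{2\,\mathrm d^2z}{\pi R_z^4}.
\]
The functional $\ell_z$ is negative on $(0,1,0)$ and equals $R_z^2-|\zeta-z|^2$ on $(1,|\zeta|^2,\zeta)$. Wherever it is positive, $R_z=[1+o(1)]R_\zeta$ uniformly. Since $\int(R^2-|z|^2)_+\,\mathrm d^2z=\pi R^4/2$, we may take $L=[1+o(1)]U$.

We also have
\[
\ell_z\big(1+\varepsilon y,\ y+\varepsilon,\ (1-f)z\big)=R_z^2(1+\varepsilon y)-\varepsilon(1+y^2)-2fy .
\]
Multiplying Eq.~\eqref{eq:master} by $\alpha^2$ therefore gives
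\begin{equation}\label{eq:disc}
2x\delta\left\{\int_0^Y\frac{\alpha P-\varepsilon(1+y^2)-2fy}{P^2}\,\mathrm dy+O(e^2)\right\}
+\eta\,[1-o(1)]\int_0^Y\frac{\mathrm dy}{P^2}\le[1+o(1)]\,\alpha^2(\delta+\varepsilon).
\end{equation}
The required integrals over $[0,\infty)$ are
\[
\int\frac{\mathrm dy}{P}=\frac{\pi}{2\sqrt3},\qquad
\int\frac{\mathrm dy}{P^2}=\frac{\pi}{4\sqrt3},\qquad
\int\frac{y\,\mathrm dy}{P^2}=\frac16,\qquad
\int\frac{y^2\,\mathrm dy}{P^2}=\frac{\pi}{12\sqrt3}.
\]
The first integral in Eq.~\eqref{eq:disc} thus equals
\[
\frac{\pi\gamma e}{2\sqrt3}+\Big(\frac{\pi}{4\sqrt3}-\frac13\Big)f+O(e/Y),
\]
and the coefficient of $f$ is positive. For large $Y$ and small $e$, the braces are positive and can be dropped.

By the arithmetic-geometric mean inequality and Eq.~\eqref{eq:ef},
\[
\frac{2\varepsilon}{3}\,\alpha_0^2\le\Big(\frac{2\varepsilon/3+2\alpha_0}{3}\Big)^3=\Big(\frac{2\varepsilon+f}{3}\Big)^3=[1+o(1)]\,\frac{e^3}{8}.
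\]
Let $e\to0$, then $Y\to\infty$, and then $\gamma\to0$. As $\delta=O(e^2)$, Eq.~\eqref{eq:disc} yields
\[
\limsup\frac{\eta}{e^3}\le\frac{4\sqrt3}{\pi}\cdot\frac3{16}=K .
\]
All estimates are uniform in the state, which proves Eq.~\eqref{eq:upD}.

\section{A hidden-state model for all POVMs}\label{app:E}

Fix $0<\gamma<1$, and let $x=1+\eta$ with $\eta=\frac43(1-\gamma)\varepsilon\delta$ and $\delta$ as in Eq.~\eqref{eq:target}. We construct a model for $\rho_\varepsilon^{[x]}$ for all sufficiently small $\varepsilon$. Since $\frac43\varepsilon\delta=16\varepsilon^3/(3\sqrt3\pi)$, this proves the second inequality in Eq.~\eqref{eq:family}. All error terms below are uniform in the measurement.

The idea of keeping a reserve of hidden states for rare outcomes, and letting the frequent outcomes absorb what is left, appears in Ref.~\cite{songbae}. Here the reserve must be optimal to leading order. For Werner states the corresponding threshold is that of Ref.~\cite{pairs}.

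It suffices to treat POVMs with rank-one effects $M_j$. In the notation of Appendix~\ref{app:D}, write $X_j=(BM_jB)^T=(q_j,v_j,w_j)$. Then
\[
|w_j|^2=q_jv_j,\qquad\sum_jX_j=(\delta,1,0),\qquad\tr\,M_j=q_j/\delta+v_j .
\]
Up to a common factor, Alice's conditional operator has the entries
\begin{align*}
U&=\Big[1+\frac{\eta(\delta-\varepsilon)}{2\delta}\Big]q_j+\Big[\varepsilon+\frac{\eta(\varepsilon-\delta)}{2}\Big]v_j,\\
V&=\Big[\varepsilon-\frac{\eta(1-\varepsilon\delta)}{2\delta}\Big]q_j+\Big[1+\frac{\eta(1-\varepsilon\delta)}{2}\Big]v_j,\qquad W=xw_j .
\end{align*}
A diagonal filter of Alice brings it to the form
\begin{equation}\label{eq:goal}
(q_j+\varepsilon_1v_j,\ v_j+\varepsilon_2q_j,\ \xi w_j),
\end{equation}
with
\[
\varepsilon_1=[1+o(1)]\,\varepsilon,\qquad\varepsilon_2=[1+o(1)]\,\frac{1+2\gamma}{3}\,\varepsilon,\qquad\xi=1+O(\varepsilon^2).
\]
We give two fixed positive measures $\mu_1,\mu_2$ on rank-one positive operators, together with two further hidden states. For each POVM we split them into parts that reproduce Eq.~\eqref{eq:goal}. The densities of these parts are the response functions.

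Put $\vartheta=\varepsilon^{1/4}$ and $Y=\varepsilon^{-3/2}$. Call an outcome rare if $v_j\le Yq_j$, and frequent otherwise.

\textit{Rare outcomes.} Write $X_j=q_j(1,y,z)$ with $y=|z|^2\le Y$, and define
\[
m=1+\min\{\varepsilon_1y,\vartheta\},\qquad G=m(y+\varepsilon_2)-\xi^2y,\qquad H(y)=\varepsilon_2+y\min\{\varepsilon_1y,\vartheta\}.
\]
We have $m=1+o(1)$, and $H(y)\ge c\,\varepsilon y$ for a constant $c>0$. Hence $G=[1+o(1)]H(y)>0$.

Let $\nu_z$ be the uniform measure of mass $m$ on the disk with center $\xi z/m$ and squared radius $2G/m^2$. Then
\[
\int(1,|\zeta|^2,\zeta)\,\mathrm d\nu_z=(m,\ y+\varepsilon_2,\ \xi z).
\]
Assign $q_j\nu_z$ to outcome $j$. Compared with Eq.~\eqref{eq:goal}, only the nonnegative diagonal remainder $q_j(1+\varepsilon_1y-m,0,0)$ is missing.

The density of $\nu_z$ is $m^3/(2\pi G)$. Since $H(y)\le\varepsilon_2+\vartheta y$, all points of the disk satisfy $|\zeta-z|=o(1)(1+|z|)$. Also $0\le(1+y)H'(y)\le C'H(y)$ almost everywhere, with a constant $C'$. It follows that $H(|\zeta|^2)=[1+o(1)]H(y)$ on the disk.

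Therefore $\delta\,\nu_z\le\mu_1$ for all $y\le Y$, where
\[
\mathrm d\mu_1=[1+o(1)]\,\frac{\delta\,\mathrm d^2\zeta}{2\pi H(|\zeta|^2)},\qquad|\zeta|^2\le2Y,
\]
and the prefactor depends only on $\varepsilon$ and $\gamma$. As $\sum_jq_j=\delta$, the parts assigned to all rare outcomes together fit into $\mu_1$.

Splitting the integrals at $|\zeta|^2=\vartheta/\varepsilon_1$ gives
\begin{align*}
\int\mathrm d\mu_1&\le[1+o(1)]\,\frac{\pi\delta}{4\sqrt{\varepsilon_1\varepsilon_2}}+O\Big(\frac\delta\vartheta\log\frac1\varepsilon\Big)=\frac{[1+o(1)]\,\varepsilon}{\sqrt{1+2\gamma}},\\
\int|\zeta|^2\,\mathrm d\mu_1&=O\Big(\frac{\delta\vartheta}{\varepsilon^2}+\frac{\delta Y}{\vartheta}\Big)=o(1).
\end{align*}

\textit{Frequent outcomes.} Let $\mu_2$ be the measure $\mathrm d\phi/(8\pi)$ on the operators $(\varrho^2,1,\varrho\,\mathrm e^{\mathrm i\phi})$, where $\varrho=17/\sqrt Y$. Note that $\varrho^2=o(\varepsilon)$. Give a frequent outcome the response
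\[
v_j\Big[\frac12+\mathrm{Re}(\bar c_j\mathrm e^{\mathrm i\phi})\Big],\qquad c_j=\frac{8\xi w_j}{\varrho v_j}.
\]
Since $|w_j|\le v_j/\sqrt Y$, we have $|c_j|\le8\xi/17<1/2$. The responses are thus nonnegative, and their sum is at most $\sum_jv_j=1$.

Outcome $j$ receives $(\varrho^2v_j/8,\ v_j/8,\ \xi w_j)$. Its remainder is diagonal, and entrywise at least
\begin{equation}\label{eq:rem}
v_j\,(\varepsilon_1-\varrho^2/8,\ 7/8,\ 0).
\end{equation}

\textit{The unused part.} What is left of $\mu_1+\mu_2$ is a positive measure. Its operator $(U_0,V_0,W_0)$ has $W_0=0$, because $\mu_1$ and $\mu_2$ are rotation invariant and $\sum_jw_j=0$. Moreover,
\[
U_0\le\frac{[1+o(1)]\,\varepsilon}{\sqrt{1+2\gamma}},\qquad V_0\le\frac14+o(1).
\]
The frequent outcomes have a total weight $\Sigma=\sum_{j\,\mathrm{frequent}}v_j\ge1-\delta Y=1-o(1)$. Give each of them the fraction $v_j/\Sigma$ of the unused measure. By Eq.~\eqref{eq:rem} and $\gamma>0$, their remainders stay nonnegative for small $\varepsilon$.

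Now $\mu_1+\mu_2$ is used completely, and every outcome has a nonnegative diagonal remainder. The remainders sum to Alice's marginal minus the operator of $\mu_1+\mu_2$. This sum does not depend on the POVM. We add $\proj0$ and $\proj1$ to the ensemble, with its two diagonal entries as weights, and divide each of them among the outcomes according to the remainders. This reproduces Eq.~\eqref{eq:goal} exactly and completes the model.

\end{document}
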